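# Multi-signatures and cobordisms of homotopy lens spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadgil stated that a 3-manifold simple-homotopy equivalent to $L(p,q)$ is topologically $s$-cobordant to it. Without geometrisation, we prove this for $p\le 2$, and for every $p$ if the multi-signatures agree. We do not obtain a simpler proof of the full statement: for $p\ge 3$ we can remove the extra hypothesis only by quoting Perelman's theorem. We also give examples, for every $p\ge2$, showing that the homological analogue is false and that the original argument has a gap.

---

This note concerns the main theorem of [6].

**Theorem 0.1.** *A closed 3-manifold $M$ admitting a simple-homotopy equivalence $f\colon M\to L(p,q)$ is topologically $s$-cobordant to $L(p,q)$.*

The statement is true. By Perelman's theorem [13], a closed 3-manifold with finite cyclic fundamental group is a lens space. By the Reidemeister–Franz classification [12, §12], simple-homotopy equivalent lens spaces are homeomorphic, so a product cobordism will do. All the difficulty in this proof lies in the first citation.

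Our aim was a simple proof that avoids such a citation, and **we achieve this only in part**. None of the results below uses geometrisation or any lemma of [6].

**Theorem 0.2.** *Let $f\colon M\to L(p,q)$ be a simple-homotopy equivalence, with $M$ oriented so that $f$ has degree one. If $f$ preserves the multi-signature, then $M$ is topologically $s$-cobordant to $L(p,q)$.*

**Corollary 0.3.** *Theorem 0.1 holds for $p\le 2$.*

The argument of [6] appears to deal with every $p$ by knot theory. It first writes $M$ as $p/q$ surgery on a knot in a homology sphere whose Alexander polynomial is congruent to $1$ modulo $t^p-1$. In Proposition 3.1 it then replaces the knot by one with Alexander polynomial $1$. As we read it, the proof of that proposition uses only the congruence, and not that $\pi_1(M)$ is cyclic. The congruence is not enough.

**Theorem 0.4.** *Let $p\ge 2$ and let $q$ be prime to $p$. There is a knot $K\subset S^3$ with $\Delta_K\equiv 1 \pmod{t^p-1}$ whose $p/q$ surgery $N$ has the following properties.*

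1. *There is a degree-one map $N\to L(p,q)$ that is a $\mathbb Z[\mathbb Z/p]$-homology equivalence and preserves Reidemeister torsion.*
2. *$N$ is not $\mathbb Z[\mathbb Z/p]$-homology cobordant to a lens space.*
3. *$N$ is not obtained by surgery on a knot with Alexander polynomial $1$ in any homology sphere.*

The smallest example is $2$-surgery on the $(3,5)$ torus knot. A proof of Theorem 0.1 must therefore use the fundamental group itself to control the multi-signature. For $p=2$, counting $SO(3)$ representations does this. For $p\ge3$ we have no substitute for geometrisation.

The methods are not new. Theorem 0.2 is the three-dimensional case of Wall's treatment of fake lens spaces [16, §14E], made available by Freedman's work. This route is mentioned in [6], and Kim and Ruberman [9] use a similar argument. Corollary 0.3 rests on a formula of Ruberman and Saveliev [14], which builds on work of Casson, Boyer–Nicas, Boyer–Lines [1] and Herald [8]. The obstruction in Theorem 0.4 is that of Casson and Gordon [2], which Feller, Miller, Nagel, Orson, Powell and Ray [3] apply to cobordisms between knot surgeries and $L(p,1)$. We have not seen its consequence for [6] recorded.

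We first express the multi-signature in terms of the signatures of a knot. Torus knots then give Theorem 0.4, and the representation count gives vanishing when $p=2$. The cobordisms are built in the last section.

## 1 Notation and conventions

### 1.1 Knots and surgery

Let $K$ be a knot in an oriented homology sphere $\Sigma$, with exterior $X_K$, meridian $\mu$ and longitude $\lambda$. Filling $X_K$ along $p\mu+q\lambda$ gives $\Sigma_{p/q}(K)$. Its first homology is $G=\langle t\mid t^p\rangle$, where $t=[\mu]$. We take $L=L(p,q)$ to be $S^3_{p/q}(U)$, with $U$ the unknot.

### 1.2 Knot signatures

If $A$ is a Seifert matrix for $K$ and $|\omega|=1$, then $\sigma_K(\omega)$ is the signature of $(1-\omega)A+(1-\bar\omega)A^T$. It is additive under connected sum, vanishes near $\omega=1$, and can jump only at roots of $\Delta_K$. In particular, it vanishes identically if $\Delta_K=1$.

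### 1.3 The multi-signature

Let $\omega^p=1$, and let $\mathbb C_\omega$ be $\mathbb C$ with $t$ acting by $\omega$. For a compact oriented topological 4-manifold $W$ over $BG$, write $\operatorname{sign}_\omega W$ for the signature of the intersection form on $H_2(W;\mathbb C_\omega)$.

If $Y$ is a closed oriented 3-manifold over $BG$, then some multiple $nY$ bounds such a $W$. The number
$$\rho(Y,\omega)=\tfrac1n(\operatorname{sign}_\omega W-\operatorname{sign}W)$$
does not depend on $W$ [2], [16, §§13B, 14B]. These numbers make up the *multi-signature* of $Y$. For a cobordism $W$ over $BG$ from $Y_0$ to $Y_1$,
$$\rho(Y_1,\omega)-\rho(Y_0,\omega)=\operatorname{sign}_\omega W-\operatorname{sign}W. \tag{1}$$

## 2 A surgery description

Both lemmas of this section are standard; compare [1].

**Lemma 2.1.** *A closed oriented 3-manifold $M$ with $H_1(M)=\mathbb Z/p$ has the form $\Sigma_{p/r}(K)$ for a homology sphere $\Sigma$. If $p=2$, we may take $r=1$.*

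*Proof.* Let $l\subset M$ be a knot generating $H_1(M)$, with exterior $X$. Then
$$H^2(X)\cong H_1(X,\partial X)\cong H_1(M,l)=0.$$
Since $\chi(X)=0$, it follows that $H_1(X)=\mathbb Z$. Moreover, $H_1(\partial X)\to H_1(X)$ is onto.

Choose an oriented basis $\mu,\lambda$ of $H_1(\partial X)$ with $\lambda$ in the kernel. Filling along $\mu$ gives a homology sphere, and the meridian of $l$ is $\pm(p\mu+r\lambda)$. Replacing $\mu$ by $\mu+k\lambda$ replaces $r$ by $r-kp$. ∎

**Lemma 2.2.** *If $\omega^p=1$, then $\rho(\Sigma_{p/q}(K),\omega)=\rho(L,\omega)+\sigma_K(\omega)$.*

*Proof.* We may assume $\omega\neq1$. By [4], $\Sigma$ bounds a contractible 4-manifold $B$. Push a Seifert surface $F$ into a collar of $\partial B$, and let $V_0$ be its exterior.

We recall Viro's calculation [15]. Cutting $V_0$ along the track of the push gives back $B$. The Mayer–Vietoris sequence therefore shows that $H_1(V_0)=\mathbb Z\mu$ and $H_2(V_0;\mathbb C_\omega)\cong H_1(F;\mathbb C)$. A curve $x\subset F$ corresponds to $D_+-\omega D_-$, where $D_\pm$ are chains in $B$ bounded by the two push-offs of $x$. Intersection numbers in $B$ are linking numbers in $\Sigma$, so the intersection matrix is $A+A^T-\omega A-\bar\omega A^T$. Thus $\operatorname{sign}_\omega V_0=\sigma_K(\omega)$.

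Attach a $0$-framed 2-handle to $B$ along $K$, and cap $F$ with its core to get a closed surface $\widehat F$. Frame $\widehat F$ so that $H_1(\widehat F)$ maps to zero in $\mathbb Z\mu$. Replace $\widehat F\times D^2$ by $H\times S^1$, where $H$ is a handlebody, and call the result $V$. The map to $\mathbb Z\mu$ extends over $V$.

Novikov additivity gives $\operatorname{sign}V=0$. Also $V=V_0\cup_{F\times S^1}(H\times S^1)$, and both products are $\mathbb C_\omega$-acyclic. Hence $\operatorname{sign}_\omega V=\sigma_K(\omega)$.

Now $\partial V=X_K\cup T$, where $T$ is a solid torus in which $\lambda$ bounds a disc. Glue $V$ to $L\times[0,1]$ by identifying $T$ with $X_U\times\{1\}$, matching $\mu$ and $\lambda$. This gives a cobordism $W$ over $BG$ from $L$ to $\Sigma_{p/q}(K)$.

The inclusion $V\subset W$ is an isomorphism on $H_2(\,\cdot\,;\mathbb C_\omega)$, because $T$ and $L$ are $\mathbb C_\omega$-acyclic. It is an isomorphism on $H_2(\,\cdot\,;\mathbb Q)$, because $H_2(L;\mathbb Q)=0$ and $H_1(T;\mathbb Q)$ injects into $H_1(V;\mathbb Q)$. The lemma now follows from (1). ∎

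## 3 Some homology lens spaces

Fix $p\ge2$, and put $a=p+1$, $b=2p+1$ and $\zeta=e^{2\pi i/p}$. Let $J$ be the $(a,b)$ torus knot.

**Lemma 3.1.** *We have $\Delta_J\equiv1\pmod{t^p-1}$ and $\sigma_J(\zeta)<0$.*

*Proof.* As $a\equiv b\equiv1\pmod p$, the polynomial
$$\Delta_J(t)=\frac{(t^{ab}-1)(t-1)}{(t^a-1)(t^b-1)}$$
takes the value $1$ at every $p$th root of unity. This gives the congruence.

Let $S=\{i/a+j/b : 0<i<a,\ 0<j<b\}$. Litherland's formula [10] says that, if $0<x<1$ and $x,1+x\notin S$, then
$$\sigma_J(e^{2\pi ix})=\#\bigl(S\setminus(x,1+x)\bigr)-\#\bigl(S\cap(x,1+x)\bigr).$$
It applies to $x=1/p$, since $p$ is prime to $ab$.

The least element of $S$ is $1/a+1/b$, which exceeds $1/p$ because $p(p+1)>2p+1$. The symmetry $s\mapsto 2-s$ of $S$ therefore cancels the elements above $1+x$ against those below $1-x$. This leaves
$$\sigma_J(\zeta)=-\#\bigl(S\cap(1-\tfrac1p,\,1+\tfrac1p)\bigr).$$
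The set on the right contains $p/a+1/b=1-1/a+1/b$. ∎

*Proof of Theorem 0.4.* Let $K$ be the connected sum of $n$ copies of $J$, and let $N=S^3_{p/q}(K)$. Then $\Delta_K=\Delta_J^n\equiv1\pmod{t^p-1}$.

The usual degree-one map $X_K\to X_U$ is a homeomorphism on the boundary, so it extends to a map $N\to L$. Let $C$ be the algebraic mapping cone of $X_K\to X_U$ over $\mathbb Z[t^{\pm1}]$. Its only homology is the Alexander module. Hence $C$ is chain equivalent to the two-term free resolution of that module with matrix $tA-A^T$. The equivalence is simple, as $\operatorname{Wh}(\mathbb Z)=0$.

By excision, the cone of $N\to L$ over $\mathbb Z[G]$ is simply equivalent to $C\otimes\mathbb Z[G]$. In $\mathbb Z[G]$ we have $\det(tA-A^T)=\pm t^k$. So this cone is acyclic and the determinant of its torsion is a trivial unit. This proves the first assertion.

By Lemmas 2.2 and 3.1,
$$\rho(N,\zeta)=\rho(L,\zeta)+n\,\sigma_J(\zeta)\longrightarrow-\infty \qquad (n\to\infty).$$
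Lens spaces of order $p$ have only finitely many values of $\rho$, over all orientations and characters. Choose $n$ so that $\rho(N,\zeta)$ is not among them.

All signatures of a $\mathbb Z[G]$-homology cobordism vanish, so the second assertion follows from (1). The third follows from Lemma 2.2, since a knot with Alexander polynomial $1$ has zero signature function. ∎

*Remark.* For $p=2$ we can take $n=1$. Here $J$ is the $(3,5)$ torus knot and $\sigma_J(-1)=-8$, whereas $\rho(\mathbb{RP}^3,-1)=0$ because $\mathbb{RP}^3$ has an orientation-reversing homeomorphism.

The Alexander module of $J$ is cyclic. In that case Section 3 of [6] proposes to kill the module by a single surgery on a curve that is null-homologous in the knot exterior. Such a curve misses some Seifert surface, and the surgery changes the Seifert matrix by a symmetric matrix of rank at most one. It therefore moves the signature by at most $2$, and cannot take it from $-8$ to $0$.

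## 4 Homotopy projective spaces

We use the case $n=2$, $q=1$ of [14, Proposition 7.6]. Here $\lambda_C$ is the Casson invariant, and $\Delta_K$ is normalised to be symmetric with $\Delta_K(1)=1$.

**Theorem (Ruberman–Saveliev).** *Let $M=\Sigma_{2/1}(K)$ have a homology sphere as its double cover. Up to non-zero normalising factors, the signed counts of irreducible flat $SO(3)$ connections on $M$ with $w_2=0$ and with $w_2\ne0$ are, respectively,*
$$2\lambda_C(\Sigma)+\tfrac12\Delta_K''(1)\qquad\text{and}\qquad 2\lambda_C(\Sigma)+\tfrac12\Delta_K''(1)+\tfrac14\sigma_K(-1).$$

**Proposition 4.1.** *If $M$ is a closed oriented 3-manifold with $\pi_1(M)=\mathbb Z/2$, then $\rho(M,-1)=0$.*

*Proof.* Write $M=\Sigma_{2/1}(K)$ by Lemma 2.1. The double cover is simply connected, so the theorem applies. The group $\mathbb Z/2$ has no irreducible representation in $SO(3)$, so both counts are zero. Subtracting gives $\sigma_K(-1)=0$. By Lemma 2.2, $\rho(M,-1)=\rho(\mathbb{RP}^3,-1)=0$. ∎

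## 5 Building the cobordisms

We need three results from surgery theory.

**Theorem (Wall [16, §13A]).** *The map $L_3(\mathbb Z[\mathbb Z])\to L_3(\mathbb Z[\mathbb Z/2])$ is an isomorphism of groups of order two. The generator is the obstruction of the product of $S^1$ with the two-dimensional Arf invariant problem.*

**Theorem (see [7] and [11, Theorem 2.1]).** *For $G$ finite cyclic, an element of $L_4^s(\mathbb Z[G])$ is zero if its signature at every character of $G$ is zero.*

**Theorem (Freedman–Quinn [5, §11.3]).** *Consider a degree-one normal map of compact topological 4-manifolds whose target has finite fundamental group, and which is a simple-homotopy equivalence on the boundary. If its obstruction in $L_4^s$ vanishes, then it is normally cobordant, relative to the boundary, to a simple-homotopy equivalence.*

*Proof of Theorem 0.2.* We first show that $f$ is normally cobordant to the identity of $L$. The normal cobordism classes form the set $[L,G/\mathrm{TOP}]=H^2(L;\mathbb Z/2)$, which has one element if $p$ is odd and two if $p$ is even.

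In the even case, take a solid torus $S^1\times D^2\subset L$ whose core generates $G$. Replace it by the product of $S^1$ with a punctured torus of Arf invariant one. By Wall's theorem, the resulting normal map has non-zero obstruction, so it represents the non-trivial class. The homotopy equivalence $f$ has zero obstruction, so it lies in the trivial class.

Let $\Phi\colon W\to L\times[0,1]$ be a normal cobordism from the identity to $f$. Since $f$ is simple, $\Phi$ has an obstruction $\theta\in L_4^s(\mathbb Z[G])$.

The signature of $W$ is that of an even unimodular form, so it is divisible by $8$. Freedman's $E_8$ manifold [4] has a degree-one normal map to $S^4$. Taking connected sums with copies of it, suitably oriented, we arrange that $\operatorname{sign}W=0$.

For every $\omega$ with $\omega^p=1$ we have $H_2(L\times[0,1];\mathbb C_\omega)=0$. The signature of $\theta$ at $\omega$ is therefore $\operatorname{sign}_\omega W$. By (1) and the hypothesis,
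$$\operatorname{sign}_\omega W=\rho(M,\omega)-\rho(L,\omega)=0.$$
Hence $\theta=0$.

By the Freedman–Quinn theorem, we may take $\Phi$ to be a simple-homotopy equivalence. Its restrictions to the two ends are also simple-homotopy equivalences. So are, therefore, the inclusions of the ends in $W$, and $W$ is an $s$-cobordism. ∎

*Proof of Corollary 0.3.* For $p=1$ the hypothesis on multi-signatures is empty. For $p=2$ both multi-signatures vanish, by Proposition 4.1. In either case Theorem 0.2 applies. ∎

*Remark.* The application to actions on $S^7$ in [6] needs no cobordism, and holds for all $p$. Compose $f$ with the inclusion of $L(p,q)$ in a seven-dimensional lens space $S^7/G$. By general position, this map is homotopic to an embedding. As it is an isomorphism on fundamental groups, it lifts to an equivariant embedding of the universal cover of $M$ in $S^7$.
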